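\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\widetilde{K}_{m,n}}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Bistability of Sequestration Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Tang and Wang: a fully open sequestration network of odd order $n\ge3$ and production factor $m\ge2$ admits three nondegenerate positive steady states, two of them locally asymptotically stable. All three are found on one rational curve, whose tangent vector certifies both nondegeneracy and stability. The proof computes no determinant, treats all odd orders together, and applies on a parameter region containing that of Tang and Wang.
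\end{abstract}

\section{Introduction}\label{sec:intro}

A reaction network is bistable if, for suitable rate constants, it has two stable positive steady states. Such networks serve as models of biochemical switches. Many criteria detect the presence of several steady states (see the survey \cite{JS15}), but they seldom say whether these are nondegenerate or stable. The question is harder still for an infinite family of networks, which cannot be settled by computing one example at a time.

This paper concerns the fully open sequestration networks $\K$, which consist of the reactions
\begin{gather}
X_i+X_{i+1}\xrightarrow{r_i}0\quad(1\le i\le n-1),\qquad X_1\xrightarrow{r_n}mX_n,\label{eq:net}\\
X_i\xrightarrow{r_{n+i}}0,\qquad 0\xrightarrow{r_{2n+i}}X_i\quad(1\le i\le n).\label{eq:flows}
\end{gather}
For every $m\ge2$ and every odd $n\ge3$, we prove the following.
\begin{enumerate}
\item[(I)] The network $\K$ admits three nondegenerate positive steady states (Theorem~\ref{thm:main}).
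\item[(II)] Two of the three are locally asymptotically stable (Theorem~\ref{thm:main}).
\item[(III)] This can be arranged for every $(r_1,\dots,r_n,r_{n+2})$ in an explicit non-empty open region (Theorems~\ref{thm:main} and~\ref{thm:region}).
\end{enumerate}
Results (I)--(III) are due to Tang and Wang \cite{TW}. Our contribution is a simpler proof, which also dispenses with several of their hypotheses.

Joshi and Shiu \cite{JS15} introduced the networks $\K$, showed that they are multistationary exactly when $m\ge2$ and $n$ is odd, and conjectured that the steady states can then be taken nondegenerate. F\'elix, Shiu and Woodstock \cite{FSW} confirmed this for $n=3$ and in finitely many other cases, and Tang and Wang proved it in general. Since then, Craciun, Joshi, Pantea and Tan \cite{CJPT} have classified multistationarity in a wider class of cyclic networks, and Feliu, Henriksson and Pascual-Escudero \cite{FHP} have given general conditions under which multistationarity yields two nondegenerate steady states. Neither of these results gives (II), and we know of no proof of (II) other than the one in \cite{TW}.

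That proof has nine lemmas. It sends all outflow rates but $r_{n+2}$ to zero, so that one steady state escapes to infinity and has to be recovered by a singular change of variables. Nondegeneracy comes from determinant expansions, stability comes from three different diagonal scalings of the Jacobian matrix, and the cases $n=3$ and $n>3$ are treated separately. We keep one more outflow rate, $r_{2n}$, positive. The first $n-1$ steady-state equations can still be solved explicitly, along a curve $x(t)$, and the last equation becomes $F(t)=0$ for a rational function $F$. The intermediate value theorem gives three zeros. The identity $Jx'(t)=F'(t)e_n$, where $J$ is the Jacobian matrix, then replaces all the determinants and supplies the diagonal scaling at every point of the curve.

Several ingredients are borrowed. From \cite{TW} we take the normalization that makes $(1,\dots,1)$ a steady state (credited there to \cite{FSW}), the removal of outflows, the elimination that produces the number $\delta$ below, and the use of Gershgorin discs after a diagonal scaling. Restoring reactions by the implicit function theorem is standard \cite{JS13}. The idea of reading stability from the slope of a scalar function appears in the work of Angeli and Sontag \cite{AS} on monotone systems, and in that of Torres and Feliu \cite{TF}, whose criterion requires the positivity of Hurwitz determinants. We invoke no result of these papers. Besides calculus, we use only Gershgorin's theorem and the principle of linearized stability.

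Section~\ref{sec:pre} fixes terminology, and Section~\ref{sec:crit} gives the stability criterion. The main results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:sum} is a summary.

\section{Reaction networks}\label{sec:pre}

Consider species $X_1,\dots,X_n$ with concentrations $x=(x_1,\dots,x_n)$, and finitely many reactions $\sum_i\alpha_{ij}X_i\to\sum_i\beta_{ij}X_i$ with rate constants $r_j>0$. Under \emph{mass-action kinetics}, the concentrations obey $\dot x=f(x)$, where
\[
f_i(x)=\sum_j(\beta_{ij}-\alpha_{ij})\,r_j\,x_1^{\alpha_{1j}}\cdots x_n^{\alpha_{nj}}.
\]
A \emph{positive steady state} is a zero of $f$ in $\R^n_{>0}$. We write $J(x)$ for the Jacobian matrix of $f$. The reaction vectors of a fully open network span $\R^n$, so for such a network a steady state $x$ is \emph{nondegenerate} precisely when $J(x)$ is invertible. A matrix is \emph{Hurwitz} if each of its eigenvalues has negative real part. By the principle of linearized stability, a steady state at which $J$ is Hurwitz is locally asymptotically stable. Throughout, $\one=(1,\dots,1)$ and $e_n=(0,\dots,0,1)$.

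\section{A criterion for stability}\label{sec:crit}

Gershgorin's theorem \cite{G} says that each eigenvalue $\lambda$ of a square matrix $(a_{ij})$ satisfies $|\lambda-a_{ii}|\le\sum_{j\ne i}|a_{ij}|$ for some $i$. We use it through the following form of a standard fact on $M$-matrices (cf.\ \cite[Chapter~6]{BP}).

\begin{lemma}\label{lem:crit}
Let $J$ be a real $n\times n$ matrix with $J_{i,i+1}\ne0$ for $i<n$ and $J_{ij}=0$ for $j>i+1$. Let $v\in\R^n$ have nonzero entries, and suppose that
\[
J_{ij}v_j/v_i\ge0\quad(i\ne j),\qquad Jv=c\,e_n\quad\text{with }c\ne0.
\]
Then $J$ is invertible. If $c/v_n<0$, then $J$ is Hurwitz.
\end{lemma}

\begin{proof}
Deleting the last row and the first column of $J$ leaves a triangular matrix with nonzero diagonal. So the first $n-1$ rows of $J$ are independent, and their common kernel is the line $\R v$. Since $Jv\ne0$, the matrix $J$ is invertible.

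Let $D=\diag(v)$. The matrix $(a_{ij})=D^{-1}JD$ has nonnegative off-diagonal entries and row sums $0,\dots,0,c/v_n$. If $c/v_n<0$, then by Gershgorin's theorem each eigenvalue $\lambda$ satisfies $|\lambda-a_{ii}|\le-a_{ii}$ for some $i$. This disc meets the closed right half-plane only at $0$, which is not an eigenvalue.
\end{proof}

\section{Sequestration networks and main results}\label{sec:main}

\subsection{Preliminary}

From now on, $m\ge2$ is an integer and $n\ge3$ is odd. The network \eqref{eq:net}--\eqref{eq:flows} has the mass-action system
\begin{equation}\label{eq:ode}
\begin{cases}
f_1=r_{2n+1}-r_{n+1}x_1-r_1x_1x_2-r_nx_1,\\
f_i=r_{2n+i}-r_{n+i}x_i-r_{i-1}x_{i-1}x_i-r_ix_ix_{i+1}\qquad(2\le i\le n-1),\\
f_n=r_{3n}-r_{2n}x_n-r_{n-1}x_{n-1}x_n+mr_nx_1,
\end{cases}
\end{equation}
with the rate constants indexed as in the differential equations of \cite{TW}. At a positive point, the nonzero off-diagonal entries of $J$ are
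\begin{equation}\label{eq:signs}
J_{i,i+1}=-r_ix_i<0,\qquad J_{i+1,i}=-r_ix_{i+1}<0\quad(i<n),\qquad J_{n,1}=mr_n>0.
\end{equation}
Put
\[
\delta=\frac{(r_1+r_n)\,r_{n+2}}{(m-1)\,r_1r_n},
\]
and let $\Omega$ be the open set of vectors $(r_1,\dots,r_n,r_{n+2})\in\R^{n+1}_{>0}$ such that
\begin{align}
r_{n-1}&>mr_n,\label{eq:A}\\
(m-1)r_1&>r_{n+2},\label{eq:B}\\
r_k+(-1)^kmr_n(\delta-1)&>0\qquad(2\le k\le n-1).\label{eq:C}
\end{align}

\subsection{Main results}

\begin{theorem}[Bistability]\label{thm:main}
For every $(r_1,\dots,r_n,r_{n+2})\in\Omega$, there are positive values of $r_{n+1},r_{n+3},\dots,r_{3n}$ for which $\K$ has three nondegenerate positive steady states, two of them locally asymptotically stable. If $\delta\ge1$, then $\one$ is one of the two stable steady states.
\end{theorem}

\begin{theorem}\label{thm:region}
The part of $\Omega$ where $\delta>1$ is the set of positive solutions of
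\begin{equation}\label{eq:tri}
\begin{cases}
r_{n+2}<(m-1)r_1,\\
r_n<r_1r_{n+2}/\bigl((m-1)r_1-r_{n+2}\bigr),\\
r_{n-1}>mr_n,\\
r_k>mr_n(\delta-1)\qquad(k\text{ odd},\ 3\le k\le n-2).
\end{cases}
\end{equation}
This open set is non-empty. For $n>3$, it remains non-empty after adding the conditions
\begin{equation}\label{eq:extra}
r_1+r_{n+2}>r_{n-2},\qquad r_k>r_{n-2}\quad(k\text{ odd},\ 3\le k\le n-4).
\end{equation}
\end{theorem}

\begin{remark}
These two theorems contain the main results of \cite{TW}, which we cite in the numbering of the arXiv version. Condition \eqref{eq:C} is their inequality
\[
(m-1)r_1\bigl(r_{i-1}+(-1)^imr_n\bigr)>(-1)^im(r_1+r_n)r_{n+2}\qquad(3\le i\le n),
\]
divided by $(m-1)r_1$, with $k=i-1$. Their Theorem~4.3 gives three nondegenerate steady states under \eqref{eq:A}--\eqref{eq:C}, the condition $\delta\ne1$ and, for $n>3$, the conditions \eqref{eq:extra}. Their Theorem~4.6 gives two stable steady states, one of them $\one$, if moreover $\delta>1$. For $n>3$, the region in their Theorem~4.7 is \eqref{eq:tri} together with \eqref{eq:extra}. For $n=3$, the region displayed there is $\Omega$ itself, because \eqref{eq:C} then follows from \eqref{eq:A}.
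\end{remark}

Since \eqref{eq:extra} is no longer needed, a rescaling removes the remaining inequalities as well, provided that we do not prescribe a steady state.

\begin{corollary}\label{cor:all}
The first assertion of Theorem~\ref{thm:main} holds for all positive $r_1,\dots,r_n,r_{n+2}$.
\end{corollary}

\begin{example}
Let $m=2$, $n=3$ and $(r_1,r_2,r_3,r_5)=(2,3,1,1)$, so that $\delta=3/2$. The curve of Section~\ref{sec:proofs} is
\[
x(t)=\Bigl(t,\ \frac{3-t}{2t},\ \frac{2t^2+7t-3}{3(3-t)}\Bigr).
\]
For $r_4=0$ and $(r_6,r_7,r_8,r_9)=(\frac3{64},3,6,\frac{67}{64})$, it passes through the steady states
\[
(1,1,1),\qquad\bigl(2,\tfrac14,\tfrac{19}3\bigr),\qquad\bigl(\tfrac{24}{11},\tfrac3{16},\tfrac{293}{33}\bigr).
\]
All three are nondegenerate, and the first and third are stable. They persist for small $r_4>0$.
\end{example}

\section{Proofs of main results}\label{sec:proofs}

Fix a vector in $\Omega$. Set $r_{2n}=\kappa>0$, and set $r_{n+i}=\epsilon\ge0$ for $1\le i\le n-1$, $i\ne2$. Choose the inflow rates so that $f(\one)=0$:
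\begin{equation}\label{eq:inflow}
\begin{gathered}
r_{2n+1}=r_1+r_n+r_{n+1},\qquad r_{3n}=r_{n-1}-mr_n+r_{2n},\\
r_{2n+i}=r_{i-1}+r_i+r_{n+i}\qquad(2\le i\le n-1).
\end{gathered}
\end{equation}
They are positive by \eqref{eq:A}, so only $\kappa$ and $\epsilon$ remain to be chosen. First, with $\epsilon=0$, we solve $f_1=\dots=f_{n-1}=0$ (Lemma~\ref{lem:curve}). Second, we choose $\kappa$ so that $f_n$ has three simple zeros on the resulting curve (Lemma~\ref{lem:zeros}). Finally, we apply Lemma~\ref{lem:crit} and make $\epsilon$ positive.

\subsection{Three steady states on a curve}

Let $\epsilon=0$. In terms of the products $p_k=x_kx_{k+1}$, the system \eqref{eq:ode} reads
\begin{equation}\label{eq:sys}
\begin{cases}
-f_1=r_1(p_1-1)+r_n(x_1-1),\\
-f_2=r_1(p_1-1)+r_2(p_2-1)+r_{n+2}(x_2-1),\\
-f_i=r_{i-1}(p_{i-1}-1)+r_i(p_i-1)\qquad(3\le i\le n-1),\\
-f_n=r_{n-1}(p_{n-1}-1)-mr_n(x_1-1)+\kappa(x_n-1).
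\end{cases}
\end{equation}
For $t>0$, define $u(t)=r_n(t-1)+(m-1)r_n\delta\,(1-1/t)$ and
\[
p_1(t)=1-\frac{r_n(t-1)}{r_1},\qquad p_k(t)=1+(-1)^k\,\frac{u(t)}{r_k}\quad(2\le k\le n-1).
\]
Since $u'>0$, we have $(-1)^kp_k'>0$ for every $k$. Hence the set $I$ of all $t>0$ at which every $p_k$ is positive is an open interval. It contains $1$, since $p_k(1)=1$. Its right endpoint $b$ is finite, since $p_1$ is eventually negative. On $I$, define positive rational functions by
\[
x_1(t)=t,\qquad x_{k+1}(t)=p_k(t)/x_k(t)\quad(1\le k\le n-1).
\]
Then $x(1)=\one$, and the curve $x(t)$ does not depend on $\kappa$.

\begin{lemma}\label{lem:curve}
The interval $I$ contains $\delta$. On $I$ we have $(-1)^{k-1}x_k'>0$ for all $k$, and $x_n(t)\to\infty$ as $t\to b$. Moreover,
\begin{equation}\label{eq:F}
f(x(t))=F(t)\,e_n,\qquad\text{where}\quad F(t)=(m-1)r_n\frac{(t-1)(t-\delta)}{t}-\kappa\bigl(x_n(t)-1\bigr).
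\end{equation}
\end{lemma}

\begin{proof}
We have $p_1(\delta)=\frac{r_1+r_n}{r_1}\bigl(1-\frac{r_{n+2}}{(m-1)r_1}\bigr)$ and $u(\delta)=mr_n(\delta-1)$. So \eqref{eq:B} and \eqref{eq:C} say exactly that $\delta\in I$.

The signs of the derivatives follow by induction from $x_1'=1$, because both $p_k'/p_k$ and $-x_k'/x_k$ have sign $(-1)^k$, and their sum is $x_{k+1}'/x_{k+1}$. At $t=b$ some $p_k$ vanishes, and $k$ is odd, because the $p_k$ with even $k$ are increasing. Therefore
\[
x_n=t\,\frac{p_2p_4\cdots p_{n-1}}{p_1p_3\cdots p_{n-2}}\longrightarrow\infty\qquad\text{as }t\to b.
\]

Now substitute $x(t)$ into \eqref{eq:sys}. The definition of the $p_k$ gives $f_i=0$ for $i\ne2,n$. From $x_2=p_1/t$ we get
\[
r_{n+2}(x_2-1)=-\frac{(r_1+r_n)r_{n+2}}{r_1}\cdot\frac{t-1}{t}=r_n(t-1)-u,
\]
so $f_2=0$. Finally, $n-1$ is even, so $f_n=mr_n(t-1)-u-\kappa(x_n-1)=F$.
\end{proof}

\begin{lemma}\label{lem:zeros}
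For some $\kappa>0$, the function $F$ has zeros $t_1<t_2<t_3$ in $I$ at which $F'$ has the signs $-,+,-$, and $t_1=1$ if $\delta\ge1$.
\end{lemma}

\begin{proof}
Since $x_n(1)=1$ and $x_n'>0$, the rational function $q(t)=(x_n(t)-1)/(t-1)$ is finite and positive on all of $I$, with $q(1)=x_n'(1)$. Thus
\[
F=(x_n-1)(H-\kappa),\qquad\text{where}\quad H(t)=(m-1)r_n\,\frac{t-\delta}{t\,q(t)}.
\]
The rational function $H$ does not depend on $\kappa$ and has no pole in $I$. It has the sign of $t-\delta$, and it tends to $0$ as $t\to b$. Choose $\kappa$ with $0<\kappa<\max_{[\delta,b)}H$, different from $H(1)$ and from the finitely many critical values of $H$.

The two factors of $F$ then have only simple zeros in $I$, and none in common. The first factor vanishes only at $1$. The second vanishes only in $(\delta,b)$, and it does so at least twice by the intermediate value theorem. So $F$ has at least three zeros in $I$, all simple. Let $t_1<t_2<t_3$ be the three smallest. Both factors are negative for $t<\min(1,\delta)$, so $F$ is positive there, and the signs of $F'$ at $t_1,t_2,t_3$ are $-,+,-$. If $\delta\ge1$, the smallest zero is $1$.
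\end{proof}

\subsection{Nondegeneracy and bistability}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa$ from Lemma~\ref{lem:zeros}, and let $\epsilon=0$ for the moment. By \eqref{eq:F}, the points $x(t_1),x(t_2),x(t_3)$ are distinct positive zeros of $f$. Differentiating \eqref{eq:F} gives
\[
J(x(t))\,x'(t)=F'(t)\,e_n.
\]
The entries of $v=x'(t)$ alternate in sign, and $v_1,v_n>0$ because $n$ is odd. Hence $J_{ij}v_j/v_i\ge0$ for $i\ne j$, by \eqref{eq:signs}. Lemma~\ref{lem:crit} shows that $J$ is invertible at all three zeros, and Hurwitz at $x(t_1)$ and $x(t_3)$.

By the implicit function theorem, the three zeros continue to zeros of $f$ for small $\epsilon>0$. By continuity they stay distinct and positive, and their Jacobian matrices stay invertible, respectively Hurwitz. All $3n$ rate constants are now positive. If $\delta\ge1$, then $x(t_1)=\one$. This point is a zero of $f$ for every $\epsilon$ by \eqref{eq:inflow}, so it is its own continuation.
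\end{proof}

For the same reason, the three steady states persist under small changes of all the rate constants. So bistability holds on a non-empty open subset of $\R^{3n}_{>0}$.

\subsection{The open region}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Given \eqref{eq:B}, the condition $\delta>1$ is the second line of \eqref{eq:tri}. When $\delta>1$, condition \eqref{eq:C} is automatic for even $k$, and for odd $k$ it is the last line of \eqref{eq:tri}. For an example, take $r_1=2$, $r_n=1$, $r_{n+2}=m-1$ and $r_2=\dots=r_{n-1}=m+1$, except that $r_{n-2}=m$ if $n>3$. Then $\delta=3/2$ and $mr_n(\delta-1)=m/2$, so \eqref{eq:A}--\eqref{eq:C} hold, as does \eqref{eq:extra} if $n>3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For $s>0$, the substitution $x=sy$ turns \eqref{eq:ode} into a system of the same form in $y$. It multiplies $r_1,\dots,r_{n-1}$ by $s$, divides the inflow rates by $s$, and fixes the other rate constants. It also preserves the Jacobian matrices at corresponding points. As $s\to\infty$, the new value of $\delta$ stays bounded, so \eqref{eq:A}--\eqref{eq:C} hold for large $s$. Apply Theorem~\ref{thm:main} and undo the substitution.
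\end{proof}

\section{Summary}\label{sec:sum}

We have reproved the nondegeneracy and bistability theorems for sequestration networks, under weaker hypotheses, by following one curve whose coordinates alternately increase and decrease. The zeros of a rational function locate the steady states, and its slopes certify their nondegeneracy and the stability of two of them. Any value of $r_{2n}$ in $(0,\max_{[\delta,b)}H)$ will do, with finitely many exceptions. As in \cite{TW}, we give no explicit bound on $\epsilon$. We also do not address the conjecture made there that $\K$ has at most three nondegenerate positive steady states.

\end{document}
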